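\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\newcommand{\bfc}{{\bf c}}
\newcommand{\pf}{\noindent{\em proof.} }
\newcommand{\done}{$\square$\medskip}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{The classification of symmetric free arrangements of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be an irreducible finite complex reflection group of sufficiently
large rank. We classify all $W$-invariant affine arrangements with free
conings, with no assumption on the directions, the positions or the number
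of the hyperplanes. In type $A$ it is enough to assume that the multiset of
directions is invariant: the extended Shi and Catalan arrangements are then
the only examples. The main step shows that freeness and symmetry force
every hyperplane to involve at most two coordinates.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of dimension $\ell\ge9$, and let
$W\subset GL(V)$ be an irreducible finite reflection group. The
Shephard-Todd classification leaves two possibilities. Either $W=S_N$ is of
{\bf type $A$}, with $N=\ell+1$ and $V=\{x\in\C^N\mid\sum x_i=0\}$, or
$W=G(r,r',N)$ is {\bf monomial}, with $r\ge2$, $N=\ell$ and $V=\C^N$. The
Weyl groups $B_\ell$ and $D_\ell$ are the monomial groups with $r=2$. We
write $\bfc\B$ for the coning of a finite affine arrangement $\B$ in $V$.

\begin{define}
We call $\B$ {\bf $W$-equivariant} if, for every linear hyperplane $H$ and
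every $w\in W$, it has as many members parallel to $wH$ as to $H$. We call
it {\bf $W$-invariant} if $w\B=\B$ for all $w\in W$.
\end{define}

Invariant arrangements are equivariant. So are the Shi-Catalan
arrangements, whose conings are free by Abe and Terao \cite{AT}. Their
theorem extends Yoshinaga's solution \cite{Y04} of the Edelman-Reiner
conjecture \cite{ER}. These arrangements are built from a root system. We
prove converses in which no root system is given.

\begin{theorem}\label{main}
There is an absolute constant $\ell_0$ with the following property. If
$\ell\ge\ell_0$, $\B$ is $W$-equivariant and $\bfc\B$ is free, then every
member of $\B$ has an equation of the form $ax_i+bx_j=c$.
\end{theorem}

\begin{theorem}\label{typeA}
Let $W$ be of type $A$ with $\ell\ge\ell_0$, and let $\B\ne\emptyset$ be
$W$-equivariant. Then $\bfc\B$ is free if and only if, up to a translation,
a dilation and a permutation of the coordinates, $\B$ is an extended
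Catalan arrangement or an extended Shi arrangement:
\[
\{x_i-x_j=-m,\dots,m\mid i<j\}\quad\text{or}\quad
\{x_i-x_j=-m,\dots,m+1\mid i<j\}\qquad(m\ge0).
\]
\end{theorem}

\begin{cor}
For $\ell\ge\ell_0$, the braid arrangement is the only nonempty invariant
free central arrangement in the reflection representation of $S_{\ell+1}$.
\end{cor}

For a finite set $A$ of invertible affine maps of $\C$ and a finite set
$B\subset\C$, put
\[
\B(A,B):=\{x_i=g(x_j)\mid i\ne j,\ g\in A\}\cup\{x_i=b\mid 1\le i\le N,\ b\in B\}.
\]
Let $\mu_M$ be the group of $M$-th roots of unity. We identify
$a\in\C^*$ with the map $t\mapsto at$.

\begin{theorem}\label{mono}
Let $W$ be monomial with $\ell\ge\ell_0$, and let $\B$ be $W$-invariant.
Then $\bfc\B$ is free if and only if, up to a dilation, $\B=\B(A,B)$ with
$(A,B)$ in the following list.

\smallskip
(I) $A=\emptyset$.

\smallskip
(II) $A=\{t\mapsto\pm t+j\mid j\in\Z,\ |j|\le m\}$ with $m\ge1$, and
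\[
B=\{t\in\Z\mid|t|<u\}\cup\{t\in\tfrac12+\Z\mid|t|<v\}\qquad(u,v\ge0).
\]

(III) $A=\bigcup_{|j|\le m}q^j\mu_M$, where $M\ge2$, $m\ge0$, $q\in\C^*$,
and the order $o\le\infty$ of $q^M$ exceeds $mN$. Moreover
$B=B_0\sqcup B_1$ with $AB_0=B_0$, and one of the following holds:
\begin{itemize}
\item[(a)] $m=0$ and $B_1=\emptyset$;
\item[(b)] $0\in B_0$ and $B_1\subseteq\bigcup_{j=0}^mq^j\mu_M$;
\item[(c)] $0\in B_0$ and $B_1=Y\cup\bigcup_{j=1}^cq^j\mu_M$, where
$\emptyset\ne Y\subseteq\mu_M$, $c>m\ge1$ and $o>m(N-1)+c$.
\end{itemize}
\end{theorem}

\noindent{\em Remark.}
The Weyl arrangement of $E_8$ is invariant under $W(A_8)$ and $W(D_8)$, so
the theorems fail in rank $8$. Our $\ell_0$ is effective but very large,
and we do not determine its least value. In characteristic $p$ there is no
such constant, since the arrangement of all hyperplanes over a finite field
is free. For monomial groups we do not list the equivariant arrangements
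that are not invariant. Nor do we decide Terao's conjecture, which is open
over $\C$ and false over $\mathbb F_{121}$ \cite{Ts}.

\medskip

The closest earlier classifications, such as \cite{Ath,ANN} in type $A$,
concern deformations of a prescribed Weyl arrangement. The classification
of crystallographic arrangements \cite{CH} also becomes uniform in large
rank, but it assumes simpliciality and integrality. Family (II) contains
the Catalan arrangements of types $B$, $C$, $D$ \cite{Y04,AT}; see
\cite{AEFY} for type $BC$. Family (III) contains the monomial reflection
arrangements and multiplicative Catalan arrangements of the kind studied in
\cite{STT}. Our bases for it adapt the discrete integrals of Suyama and
Yoshinaga \cite{SY}.

Section 2 collects the facts we need. Section 3 proves Theorem \ref{main}:
freeness forces many dependent triples of hyperplanes, while symmetry makes
such triples rare for hyperplanes involving many coordinates. Sections 4
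and 5 deduce Theorems \ref{typeA} and \ref{mono}.

\section{Basic concepts and their properties}

We follow \cite{OT}. The hyperplane at infinity of $\bfc\B$ is
$H_\infty=\{x_0=0\}$, the cone of $H\in\B$ is $\bfc H=\ker\alpha_H$, and
$\theta_E$ is the Euler derivation. The {\bf direction} of $H$ is the
linear part of its equation, up to a scalar. For a flat $X$, let $k_X$ be
the number of hyperplanes containing it. For an affine line arrangement put
$b_2:=\sum_{X\in\C^2}(k_X-1)$, the sum being over its intersection points.

We use the following standard facts.
\begin{itemize}
\item Localizations of a free arrangement are free, and its exponents are
the roots of its characteristic polynomial \cite{OT}.
\item A free arrangement is {\bf formal}: the linear relations among its
defining forms are generated by those with three terms \cite{Yuz}.
\item By Saito's criterion, $\bfc\B$ is free if there are $\ell$
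independent polynomial vector fields tangent to $\B$ whose degrees add up
to at most $|\B|$.
\end{itemize}

The {\bf Ziegler restriction} of a central arrangement $\A$ onto $H\in\A$
gives the multiplicity $k_X-1$ to each flat $X\subset H$ of codimension two.

\begin{theorem}[Ziegler \cite{Z}]\label{ziegler}
If $\A$ is free, then so is its Ziegler restriction onto $H$. Every
logarithmic derivation of the latter is the restriction of some
$\theta\in D(\A)$ with $\theta(\alpha_H)=0$.
\end{theorem}

\begin{theorem}[Yoshinaga \cite{Y05,Y04}; see also \cite{AY}]\label{yos}
(i) The coning of a line arrangement is free if and only if $b_2$ is the
product of the exponents of its Ziegler restriction onto $H_\infty$.

(ii) $\bfc\B$ is free if its Ziegler restriction onto $H_\infty$ is free
and its localizations at all flats $X\subset H_\infty$ of codimension
three are free.
\end{theorem}

\begin{theorem}[\cite{T02,ATW}]\label{atw}
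Give the multiplicity $\beta\ge0$ to the hyperplanes $x_i=0$ and an odd
multiplicity $a$ to the hyperplanes $x_i=\pm x_j$. This multiarrangement is
free. In rank two its exponents are $(\beta+a,\beta+a)$ for even $\beta$
and $(\beta+a-1,\beta+a+1)$ for odd $\beta$.
\end{theorem}

A {\bf long circuit} is a minimal dependent set of at least four linear
forms.

\begin{lemma}\label{circuit}
Let $\bfc\B$ be free. Then the directions of the members of $\B$ containing
a given flat never form a long circuit. Neither do the distinct directions
of $\B$ lying in a given subspace of $V^*$.
\end{lemma}

\pf
Otherwise a localization, or the Ziegler restriction of a localization, is
a free multiarrangement on a circuit $\alpha_1+\dots+\alpha_k=0$ with
$k\ge4$ and multiplicities $m_i\ge1$. Its essential derivation module is
the module of syzygies of $\alpha_1^{m_1},\dots,\alpha_k^{m_k}$. These
powers generate an ideal of height $k-1\ge3$, so this module is not free.
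\done

\section{The reduction to two coordinates}

Let $\B\ne\emptyset$ be equivariant with $\bfc\B$ free, and put $n:=|\B|$.
From now on $N$ is larger than a suitable absolute constant.

Define the {\bf width} of $u\in\C^N$ by
\[
s(u):=N-\max_{c\in\C}\#\{i\mid u_i=c\}.
\]
It is subadditive. If $s(u)<N/2$, then $u$ has a unique most frequent
entry, and its {\bf support} is the set of positions of the other entries.
Both notions are unchanged by scaling $u$ or adding a constant vector, so
they make sense for the direction of $H\in\B$. Call $H$ {\bf wide} if
$s(H)>200$, and {\bf narrow} otherwise.

Order $\C$ lexicographically. We use Kendall's rank correlation \cite{K},
\[
\kappa(u,v):=\sum_{i,j}\sgn(u_i-u_j)\sgn(v_i-v_j).
\]
Note that $\kappa(u,u)\ge Ns(u)$. If three numbers have sum zero and are
not all zero, then the pairwise products of their signs have sum $-1$.
Hence, whenever $u+v+w$ is a constant vector,
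\begin{equation}\label{three}
\kappa(u,v)+\kappa(v,w)+\kappa(w,u)\le-N\max\{s(u),s(v),s(w)\}.
\end{equation}
Call two members of $\B$ with directions $u,v$ {\bf correlated} if
\[
\kappa(au,bv)\le-\tfrac N3\max\{s(u),s(v),200\}
\quad\text{for some }a,b\in\C^*.
\]

\begin{lemma}\label{rare}
Each $H\in\B$ is correlated with at most $nN^{-10}$ members of $\B$.
\end{lemma}

\pf
Fix $u,v\in\C^N$ and put $s=\max\{s(u),s(v),200\}$. We claim that, for a
uniformly random $\pi\in S_N$,
\begin{equation}\label{prob}
\Pr\bigl(\kappa(u,\pi v)\le-Ns/3\bigr)\le N^{-14}.
\end{equation}

Suppose $s\ge N^{1/4}$. The variable $\kappa(u,\pi v)$ has mean zero, and
exchanging two entries of $\pi v$ changes it by at most $8N$. It is
determined by the positions of the $s(v)$ entries of $v$ that differ from a
chosen most frequent one. Revealing these positions in turn gives a
martingale with at most $s$ steps, each bounded by $8N$. By Azuma's
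inequality the probability is at most $e^{-s/1152}\le N^{-14}$.

Suppose $s<N^{1/4}$. If the supports of $u$ and $\pi v$ share $k$ indices,
then $|\kappa(u,\pi v)|\le2kN+2s^2$. So the event implies $k\ge s/7>28$,
which has probability at most $(s^2/N)^{29}\le N^{-14}$. This proves
(\ref{prob}).

As $a$ runs over $\C^*$, the array $(\sgn(au_i-au_j))_{i,j}$ takes at most
$N^2$ values, because each nonzero entry is positive on a half-open half
circle of $\arg a$. Thus $u$ and $\pi v$ are correlated with probability at
most $N^{-10}$. Sum over the multiset of directions $v$ of $\B$, which is
$S_N$-invariant.
\done

For $H\in\B$, let $t(H)$ be the number of $H'\in\B\setminus\{H\}$ such that
$\bfc H\cap\bfc H'$ lies on a third member of $\bfc\B$.

\begin{lemma}\label{few}
$\displaystyle\sum_{s(H)>200}t(H)\le3n^2N^{-10}$ and
$\displaystyle\sum_{s(H)>2}t(H)=O(n^2N^{-2})$, with an absolute implied
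constant.
\end{lemma}

\pf
Let $X$ be a flat of codimension two with $k=k_X\ge3$. If
$X\subset H_\infty$, the members of $\B$ through $X$ are parallel, and a
wide one is correlated with all of them.

Otherwise they are pairwise nonparallel. Suppose that $j$ of them are wide,
so that $X$ contributes $j(k-1)$ to the first sum. At least
$\frac j3\binom{k-1}2$ triples contain a wide member, and by (\ref{three})
each of them contains a correlated pair. A pair lies in $k-2$ triples. So
there are at least $j(k-1)/3$ ordered correlated pairs through $X$. Lemma
\ref{rare} now gives the first bound.

Call two members linked if they are correlated, or if both are narrow and
their supports share two indices. Averaging over $S_N$ shows that each
member is linked with $O(nN^{-2})$ members. For three pairwise nonparallel
narrow members through $X$, each support lies in the union of the other
two. Hence every pairwise nonparallel triple through $X$ with a member of
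width $>2$ contains a linked pair. A member of width $>2$ is also linked
with all its parallels. The same count gives the second bound.
\done

In the next three lemmas we assume that $\B$ has a wide member. It is
correlated with itself, so $n\ge N^{10}$. Put
\[
\eta:=nN^{-4}\ge N^6,
\]
and let $\B_{ij}$ be the set of members of the form $ax_i+bx_j=c$.

\begin{lemma}\label{many}
$|\B_{ij}|\ge N\eta$ for all $i\ne j$.
\end{lemma}

\pf
Let $(1,d_1,\dots,d_\ell)$ be the exponents of $\bfc\B$, so that
$\sum d_i=n$. With $X$ running over the flats of codimension two,
\[
\sum_X\binom{k_X}2=\binom{n+1}2,\qquad
\sum_X(k_X-1)=n+\sum_{i<j}d_id_j .
\]
Therefore
\[
\sum_Ht(H)\ge\sum_X(k_X-1)(k_X-2)=\sum_id_i(d_i-1)\ge n^2/N-n .
\]
Since $t(H)\le n$, Lemma \ref{few} shows that at least $0.8\,n/N$ members
have width at most $2$. In type $A$ they all lie in $\bigcup\B_{ij}$.

In the monomial case we must discard those with $N-2$ equal nonzero
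coefficients. Any $N-2$ entries of a random diagonal element of $W$ are
independent and uniform in $\mu_r$. By equivariance, we therefore discard
at most $N^22^{3-N}n$ members. In both cases
$|\bigcup\B_{ij}|\ge n/2N$, and all the $\B_{ij}$ have the same size.
\done

\begin{lemma}\label{radial}
There is a point $p\in V$ such that every polynomial vector field of degree
less than $\eta$ tangent to $\B$ is a polynomial multiple of
$\sum_i(x_i-p_i)\partial_i$.
\end{lemma}

\pf
Let $\theta\ne0$ be such a field, of degree $e$, and put
$\theta_i=\theta(x_i)$. No direction occurs $\eta$ times in $\B$. Otherwise
$\theta$ would annihilate the $W$-orbit of that direction, which spans
$V^*$.

Take $i\ne j$ with $(\theta_i,\theta_j)\ne0$. Complete $x=x_i$, $y=x_j$ to
coordinates on $V$, and give the other coordinates general constant values.
Then $\theta_i\partial_x+\theta_j\partial_y$ becomes a plane field $f\xi$,
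where $\xi$ has coprime coefficients. All but at most $e$ lines of
$\B_{ij}$ are invariant under $\xi$. They divide the inflection polynomial
$\xi(x)\xi^2(y)-\xi(y)\xi^2(x)$ (compare \cite{P}), of degree at most $3e$.
By Lemma \ref{many} this polynomial vanishes, so the trajectories of $\xi$
lie on lines.

Two invariant lines meet in $\mathbb P^2$ at a singular point of the
foliation, and there are finitely many such points. So infinitely many
invariant lines pass through one point, and the foliation is the pencil
through it. This point lies on all but fewer than $\eta$ lines of
$\B_{ij}$. Hence it depends only on $\B_{ij}$, and by the first paragraph
it is not at infinity. Denoting it by $(p_{ij},p_{ji})$, we obtain
\[
\theta_i\,(x_j-p_{ji})=\theta_j\,(x_i-p_{ij}).
\]
Thus every $\theta_k$ is nonzero, and this identity holds for all pairs.
Multiplying the ratios $\theta_i/\theta_j$, $\theta_j/\theta_k$,
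$\theta_k/\theta_i$ gives $p_{ij}=p_{ik}=:p_i$. So $\theta$ has the stated
form. In type $A$, $\sum\theta_i=0$ gives $p\in V$.
\done

Put $b(H):=1+\sum_{X\subset\bfc H}(k_X-2)$, the sum being over the flats of
codimension two. Clearly $t(H)\ge b(H)-1$.

\begin{lemma}\label{each}
There is a subset $\E\subset\B$ such that every member of $\E$ is parallel
to a member of $\B\setminus\E$, and $b(H)\ge\eta/2+|\E|$ for all
$H\notin\E$.
\end{lemma}

\pf
If $b(H)\ge\eta/2$ for all $H$, take $\E=\emptyset$. Otherwise let
$\E=\{H\mid b(H)<\eta\}$. Translate $p$ to the origin, and let $\E'$ be the
set of members that miss the origin.

Let $H\in\E$, and put $g=\prod_X\alpha_X^{k_X-2}$, where $\alpha_X$ defines
$X$ in $\bfc H$. Then $g\theta_E$ is a logarithmic derivation of degree
$b(H)$ of the Ziegler restriction onto $\bfc H$. By Theorem \ref{ziegler}
it lifts to a homogeneous $\vartheta\in D(\bfc\B)$ with
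$\vartheta(\alpha_H)=0$. Lemma \ref{radial}, applied to
$\vartheta-(\vartheta(x_0)/x_0)\theta_E$, gives
\[
\vartheta=u\theta_E+v\partial_0,\qquad u\alpha_H+v\,\partial_0\alpha_H=0 .
\]
If $H\notin\E'$, then $u=0$, and $\vartheta$ cannot restrict to
$g\theta_E$. So $H\in\E'$, the polynomial $v$ is a nonzero constant
multiple of $u\alpha_H$, and $g=u|_{\bfc H}$.

Since $v\partial_0\in D(\bfc\B)$, the polynomial $v$ is divisible by
$x_0\prod_{K\in\E'}\alpha_K$. Hence $|\E'|<b(H)$. Choosing $H$ with
$b(H)<\eta/2$ yields $|\E|\le|\E'|<\eta/2$, and the inequality follows.

Finally let $H\in\E$ and $X=\bfc H\cap H_\infty$. If all the parallels of
$H$ were in $\E'$, then $g$ would be divisible by $\alpha_X^{k_X-1}$, which
is false. So $H$ has a parallel outside $\E'\supseteq\E$.
\done

\noindent{\em Proof of Theorem \ref{main}.}
We first show that all widths are at most $400$. We may assume that there
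is a wide member. By Lemmas \ref{few} and \ref{each}, the number of wide
members outside $\E$ is at most $3\eta^2N^{-2}/(\eta/2-1)<\eta/4$. So for
$H\notin\E$ the sum $\sum_{X\subset\bfc H}(k_X-2)$ exceeds the total number
of wide members. Hence some $X\subset\bfc H$ lies on two further
hyperplanes, each of them narrow or equal to $H_\infty$. Thus
$s(H)\le400$. The members of $\E$ are parallel to such $H$.

We may now take every direction to have most frequent coefficient $0$. In
type $A$ this is a normalization. In the monomial case, any other direction
could be given width $>400$ by a diagonal element of $W$.

Let $s$ be the largest width, attained by $a_1x_1+\dots+a_sx_s$, and
suppose $s\ge3$. Color the edges of the complete bipartite graph $K_{s,s}$
properly with the colors $1,\dots,s$, and assign a distinct coordinate
$x_e$ to each edge. For each vertex $v$, the form
$\alpha_v=\sum_{e\ni v}a_{{\rm color}(e)}x_e$ is a direction of $\B$.
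Consider a combination
\[
\sum_{v\text{ left}}\lambda_v\alpha_v-\sum_{v\text{ right}}\lambda_v\alpha_v .
\]
As $N>2s^2$, its width is the number of edges whose ends have different
values of $\lambda$. It vanishes exactly when $\lambda$ is constant, so the
$2s$ forms $\alpha_v$ are a long circuit.

Every cut of $K_{s,s}$ with at least two vertices on each side has at least
$2s-2>s$ edges. So a combination of width at most $s$ has $\lambda$
constant off one vertex $v$, and is a multiple of $\alpha_v$. Therefore the
span of the circuit contains no other direction of $\B$. This contradicts
Lemma \ref{circuit}.
\done

\section{The type $A$ case}

We prove Theorem \ref{typeA}. The listed arrangements have free conings by
\cite{ER,Ath}. Conversely, let $\bfc\B$ be free.

By Theorem \ref{main}, $\bfc\B$ is defined by $x_0$ and forms
$ax_i+bx_j-cx_0$. Regard them as forms on $\C\oplus\C^N$, and let $U$ be
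their span. No combination of three of them is a nonzero multiple of
$\sum x_i$. So their three-term relations on $\C\oplus V$ already hold in
$U$, and by formality so do all their relations. Thus $\sum x_i\notin U$.
As $U$ is $S_N$-stable, it is spanned by $x_0$ and the $x_i-x_j$. Hence
\[
\B=\{x_i-x_j\in C_{ij}\},\qquad C_{ji}=-C_{ij},\qquad|C_{ij}|=c\ge1 .
\]

Fix distinct $i,j,k$. List $C_{ij}$, $C_{jk}$, $C_{ki}$ in increasing
lexicographic order as $(u_e)$, $(v_f)$, $(w_g)$, with $0\le e,f,g<c$. Put
$T=\{(e,f,g)\mid u_e+v_f+w_g=0\}$. These $3c$ hyperplanes form a line
arrangement with free coning and $b_2=3c^2-|T|$. Its two exponents have sum
$3c$, so $b_2\le9c^2/4$, that is, $|T|\ge\lceil3c^2/4\rceil$.

The set $T$ is an antichain in the product of three chains of $c$ elements.
By Griggs \cite{G}, the largest antichains of this poset are exactly its
middle levels, of size $\lceil3c^2/4\rceil$. So $T=\{e+f+g=\sigma\}$ with
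$|\sigma-\frac32(c-1)|\le\frac12$.

Let $c\ge2$. Comparing $(e,f-1,g)$ with $(e-1,f,g)$ gives
$u_e-u_{e-1}=v_f-v_{f-1}$ for $1\le e,f<c$ and
$\sigma+2-c\le e+f\le\sigma+1$. This range contains $c$ and one of $c\pm1$,
so all these differences coincide. Thus all $C_{ij}$ are arithmetic
progressions with the same difference, which we scale to $1$.

For any $c\ge1$, let $\gamma_{ij}=-\gamma_{ji}$ be the center of $C_{ij}$.
We have shown that $\gamma_{ij}+\gamma_{jk}+\gamma_{ki}$ is $0$ for odd $c$
and $\pm\frac12$ for even $c$. For odd $c$, translate so that all
$\gamma_{1j}=0$. Then all $\gamma_{ij}=0$, and $\B$ is a Catalan
arrangement. For even $c$, translate so that all $\gamma_{1j}=\frac12$.
Then all $\gamma_{ij}=\pm\frac12$, and the tournament
$\{i\to j\mid\gamma_{ij}=\frac12\}$ has no cyclic triangle. It is therefore
a linear order, and $\B$ is a Shi arrangement.
\done

\section{The monomial cases}

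We prove Theorem \ref{mono}. Let $\B$ be invariant with $\bfc\B$ free. By
Theorem \ref{main}, $\B=\B(A,B)$ with $A=A^{-1}=\mu_rA\mu_r$. In case (I)
the fields $\prod_{b\in B}(x_i-b)\partial_i$ are a basis, so assume
$A\ne\emptyset$. We first determine $A$. Then, for each possible $A$, we
determine the sets $B$ that give a free coning.

\begin{lemma}\label{AP}
Let $C=-C\ni0$ be a finite subset of an ordered abelian group. If its
Cayley graph has no induced cycle of length $4$ or $6$, then $C$ is an
arithmetic progression.
\end{lemma}

\pf
Let $c_1<\dots<c_m$ be the positive elements. For $i\ne j$, the cycle
$0,c_i,c_i+c_j,c_j$ has a chord, so $c_i+c_j\in C$ or $c_i-c_j\in C$. Hence
$c_m-c_i=c_{m-i}$ for $i<m$. This settles $m\le2$. For $m=3$, the hexagon
$c_1,c_3,c_2,-c_1,-c_3,-c_2$ has a chord only if $c_2=2c_1$.

Let $m\ge4$. For $2\le i\le m-2$ we have $c_{m-1}+c_i>c_m$, so
$c_{m-1}-c_i\in C$. These $m-3$ elements are less than $c_{m-2}$, whence
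$c_{m-1}-c_i=c_{m-1-i}$. Together with $c_m-c_i=c_{m-i}$, this shows that
all consecutive differences equal $c_1$.
\done

\begin{lemma}\label{A}
Up to a dilation, $A$ is as in (II) or (III).
\end{lemma}

\pf
Let $\Gamma=\langle A\rangle$. For $g_1,\dots,g_k\in\Gamma$ with $k\le N$,
consider the affine subspace of points with
$(x_1,\dots,x_k)=(g_1(t),\dots,g_k(t))$ for some $t$. The members of $\B$
containing it correspond to the pairs $i<j$ with $g_ig_j^{-1}\in A$. By
Lemma \ref{circuit} these pairs never form a cycle of length $k\ge4$.
Taking $(1,g,1,g)$ with $g\in A$ gives $1\in A$. It follows also that the
Cayley graph of $(\Gamma,A)$ has no induced cycle of length $4,\dots,N$.

Let $\tilde\Gamma$ be the group with generators $A$ and all relations of
length at most $N$ that hold in $\Gamma$. Its Cayley graph again has no
induced cycle of length $4,\dots,N$. Cutting along chords shows that the
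relations of length at most $3$ suffice, so its clique complex is simply
connected. This complex is thus $7$-systolic. We use two theorems about
such complexes: $\tilde\Gamma$ is word-hyperbolic \cite{JS}, and each of
its finite subgroups stabilizes a simplex \cite{CO}.

Suppose that $g(0)\ne0$ for some $g\in A$, and take
$1\ne\zeta\in\mu_r$. Then $\tau=(\zeta g\zeta^{-1})g^{-1}$ is a word of
length $2$ representing a nontrivial translation. For $h\in A$, the
elements $\tau$ and $h\tau h^{-1}$ commute in $\tilde\Gamma$, as this
relation has length $12$. In a hyperbolic group, an element $\tau$ of
infinite order has a virtually cyclic centralizer, and $\tau^i$ is
conjugate to $\tau^j$ only if $|i|=|j|$ \cite[III.$\Gamma$.3]{BH}. So
$h\tau^ih^{-1}=\tau^{\pm i}$ for some $i\ne0$, and the linear part of $h$
is $\pm1$. Thus $r=2$ and $A=\{\pm t+c\mid c\in C\}$ with $C\ne\{0\}$. The
Cayley graph of $C$ is an induced subgraph of that of $A$, so Lemma
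\ref{AP} gives (II).

Otherwise $\Gamma\subset\C^*$, and $\tilde\Gamma$ is abelian. Its torsion
subgroup $T$ stabilizes a simplex. So $T\subseteq A$, the cosets of $T$ are
cliques, and $T$ maps isomorphically onto some $\mu_M\supseteq\mu_r$. Two
elements of $T$ have equally many neighbors in any other coset. These sets
of neighbors coincide, since otherwise there is an induced $4$-cycle. Hence
$TA=A$. Lemma \ref{AP}, applied in $\tilde\Gamma/T$, gives
$A=\bigcup_{|j|\le m}q^j\mu_M$. If $m\ge1$, then $q$ has infinite order in
$\tilde\Gamma$. A relation $q^j\in\mu_M$ with $1\le j\le mN$ would have
length at most $N$, and so would hold in $\tilde\Gamma$. Thus $o>mN$.
\done

Put $\beta=|B|$, and regard $\B_{12}$ as a line arrangement in the
coordinates $x,y$.

\medskip
\noindent{\bf (II) (the additive type)}
By Theorems \ref{yos} and \ref{atw}, $\bfc\B$ is free if and only if
$\bfc\B_{12}$ is free. Indeed, every other localization of rank three at
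infinity is isomorphic to $\bfc\B_{12}$, to the coning of a grid, or to the
coning of an $A_2$ Catalan arrangement. Put $a=2m+1$, and put
$\varepsilon=1$ if $0\notin B$ and $\varepsilon=0$ otherwise. Since $B=-B$,
the condition for freeness is
\begin{equation}\label{target}
b_2=(\beta+a)^2-1+\varepsilon .
\end{equation}

Call $\{t,t+j\}$ a step if $1\le j\le m$. Let $z$ be the number of steps
with exactly one end in $B$. The lines $x\pm y=j$ cross in $a^2$ points;
let $z'$ be the number of these with $x,y\notin B$. Counting concurrent
pairs, triples and quadruples of lines with alternating signs gives
\[
b_2=\beta^2+4\beta a-2(\beta a-z)+z'=\beta^2+2\beta a+2z+z' .
\]

Give weight $1$ to each step counted by $z$. To a step in $\frac12\Z$ with
both ends outside $B$, give weight $2$ if $0$ lies strictly between its
ends, and weight $1$ if $0$ is an end. All other steps have weight $0$. Let
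$w$ be the total weight. Sending a crossing point $(x,y)\ne0$ to the step
$\{-|y|,|x|\}$ shows that $2z+z'=\varepsilon+2w$. So (\ref{target}) says
$w=2m(m+1)$.

There are $m(m+1)$ progressions $t+j\Z\subset\frac12\Z$ with $1\le j\le m$.
The consecutive steps of each have total weight at least $2$, whether or
not it meets $B$. Hence (\ref{target}) holds if and only if
$B\subset\frac12\Z$ and each of these totals is exactly $2$. For $j=1$ this
forces $B\cap\Z$ and $B\cap(\frac12+\Z)$ to be empty or intervals, which
are symmetric about $0$. For such $B$ every total is $2$. This proves (II).

\medskip
\noindent{\bf (III) (the multiplicative type)}
Suppose that $B$ contains a $\Gamma$-orbit $O\ne\{0\}$. The polynomial
$G(t)=\prod_{b\in O}(t-b)$ is $\Gamma$-invariant. So
$\sum\theta_i\partial_i\mapsto\sum G(x_i)\theta_i\partial_i$ is an
isomorphism from the module of fields tangent to $\B(A,B\setminus O)$ onto
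that for $\B(A,B)$, and it raises degrees by $|O|$. We may therefore assume
that $B_0\subseteq\{0\}$ and that $B_1=B\setminus\{0\}$ contains no orbit.
Put $a=|A|=(2m+1)M$.

\smallskip
{\em Sufficiency.}
In case (a), $\B$ is a reflection arrangement, which is free \cite{OT}. In
case (b) put $c=m$. In cases (b) and (c) put $y_i=x_i^M$, $Q=q^M$, and
\[
P(t)=\prod_{j=m}^{c-1}(t-Q^j)\prod_{i=1}^N\prod_{j=0}^{m-1}(t-Q^jy_i),
\qquad D=\deg P=m(N-1)+c .
\]
For $1\le k<N$ we choose $F_k\in\C[y_1,\dots,y_N][t]$, of total degree and
$t$-degree $D+k$, such that $P$ divides $F_k(Qt)-F_k(t)$. If $m=0$, take
$t^k$. If $m\ge1$, then $o>D$ and $2o>D+N$. For $D+k=o$ take $t^o$. For
other $k$, start from $t^kP$; if $o<D+k$, remove its term in $t^o$ by
subtracting a multiple of $t^{o-D}P$. Then divide the coefficient of each
remaining $t^j$ by $Q^j-1$.

Each $F_k$ is constant on each of the sets
\[
R_0=\{Q^m,\dots,Q^c\},\qquad R_i=\{y_i,Qy_i,\dots,Q^my_i\}.
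\]
The sets $R_i$ and $R_j$ meet when $x_i/x_j\in A$, and $R_i$ meets $R_0$
when $y_i\in\{1,Q,\dots,Q^c\}$. Hence
\[
\theta_k=\sum_i\bigl(F_k(y_i)-F_k(Q^c)\bigr)x_i\partial_i
\]
is tangent to $\B$, and its degree is at most $1+M(D+k)$.

In case (b), add $\theta_0=\prod_i\prod_{b\in B_1}(x_i-b)\cdot\sum_i
x_i\partial_i$. In case (c), omit the factor $t-Q^m$ from $P$ and the point
$Q^m$ from $R_0$. The construction with $k=1$ then gives a polynomial $F_0$
of degree $D$ and a corresponding field. Let $\theta_0$ be this field
multiplied by $\prod_i\prod_{b\in Y}(x_i-b)$. In both cases the degrees of
$\theta_0,\dots,\theta_{N-1}$ add up to at most
$a\binom N2+N\beta=|\B|$.

A linear relation among these fields would give a nonconstant polynomial in
$t$ over $\C(x_1,\dots,x_N)$, of degree less than $D+N$, taking a single
value at $D+N$ points. These points are $R_1\cup\dots\cup R_N$ in case (b),
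together with $R_0\setminus\{Q^m\}$ in case (c). So the fields are
independent, and $\bfc\B$ is free.

\smallskip
{\em Necessity.}
First suppose that $m\ge1$ and $0\notin B$. The localization at
$x_1=x_2=x_3=0$ consists of three pencils of $a$ lines, with
$(3a^2+M^2)/4$ further triple points. If it is free with exponents
$(1,d_1,d_2)$, $d_1\le d_2$, this count gives
\[
d_1+d_2=3a-1,\qquad(d_2-d_1)^2=(M-3)^2-12mM .
\]
This is impossible for $M=2$. The construction for (b), with three
variables, gives a field $\sum F_1(y_i)x_i\partial_i$ of degree $1+M(3m+1)$
that is not a multiple of $\theta_E$. So $d_2-d_1\ge M-3$, which is
impossible for $M\ge3$. Hence $m=0$ or $0\in B$. If $B_1=\emptyset$ we are
in case (a) or (b), so assume $B_1\ne\emptyset$.

Join $u\ne v$ in $\C^*$ by an edge if $u/v\in A$. Let $z(K)$ be the number
of edges leaving a finite set $K$, and define $\varepsilon$ as before. For
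$\B_{12}$ we have
\[
b_2=\beta^2+\beta a+z(B_1)+\varepsilon(a-1).
\]
For $k\ge0$, let $\|k\|$ be the distance from $k$ to $M\Z$, and put
\[
h(k)=\min\{k,\ mM+\|k\|\}\le a/2,\qquad\varphi(k)=h(k)\bigl(a-h(k)\bigr).
\]
The function $h$ is subadditive, and $t(a-t)$ is increasing and strictly
concave on $[0,a/2]$. Therefore
\begin{equation}\label{sub}
\varphi(k_1+\dots+k_j)<\varphi(k_1)+\dots+\varphi(k_j)
\quad\text{if $j\ge2$ and all $\varphi(k_i)>0$.}
\end{equation}

Put $k=\beta-1$. A field $x^\beta u\partial_x+y^\beta v\partial_y$ belongs
to the Ziegler restriction of $\bfc\B_{12}$ if $x^ku=y^kv$ on the lines
$y/x\in A$. One solution is $(u,v)=(y^k,x^k)$. Let $\rho$ be the residue of
$k$ modulo $M$. There are also nonzero solutions
$(y^\rho u_0,x^\rho v_0)$ and $(x^{M-\rho}u_0,y^{M-\rho}v_0)$, with
$u_0,v_0$ forms of degree $m$ in $x^M,y^M$, since each requires $2m+1$
linear conditions on $2m+2$ unknowns. So the smaller exponent is at most
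$\beta+h(\beta-1)$, and Theorem \ref{yos} (i) gives
\begin{equation}\label{iso}
z(B_1)+\varepsilon(a-1)\le\varphi(\beta-1).
\end{equation}

Let $m=0$. Each connected component $K$ of $B_1$ is a proper subset of a
coset of $\mu_M$, and $z(K)=\varphi(|K|)>0$. Also $a-1=\varphi(M-1)$, and
$\varphi$ has period $M$. By (\ref{sub}) and (\ref{iso}), $\varepsilon=0$
and there is only one component. This is case (b).

Let $m\ge1$, so that $\varepsilon=0$. By Lemma \ref{circuit}, applied to
the flat $x_1=v_1,\dots,x_k=v_k$, we have the following property.
\begin{itemize}
\item[$(*)$] There is no induced path $v_1,\dots,v_k$ with $3\le k\le N$
whose ends lie in $B$ and whose other vertices do not.
\end{itemize}
Each $\Gamma$-orbit is a linear or cyclic sequence of levels $bq^j\mu_M$.
Suppose that $v\notin B$, on level $0$ say, has neighbors in $B$ on both
lower and higher levels. Let $-e<0<f$ be the extreme levels of these
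neighbors, and let $u\in B$ be on level $-e$. By $(*)$, $e+f\le m$.

We claim that the component of $u$ in $B_1$ lies in the levels
$-e,\dots,f$. If not, by symmetry it has an element $w$ on a level $j$ with
$m<j\le f+m$. Take $v'$ on level $m$, which does not meet $B$. Then
$u,v,v',w$ contradicts $(*)$.

Since $B_1$ contains no orbit, each component $K$ of $B_1$ is therefore of
one of two kinds.
\begin{itemize}
\item $K$ lies in $m+1$ consecutive levels. Then
$z(K)=|K|(a-|K|)=\varphi(|K|)$.
\item $K$ occupies levels $0,\dots,c$ with $c>m$, and all but the two end
levels are full. If the end levels have $\rho$ and $\rho'$ elements, then
\[
z(K)=m(m+1)M^2+\rho(M-\rho)+\rho'(M-\rho')\ge\varphi(|K|),
\]
with equality only if one end level is full.
\end{itemize}
By (\ref{sub}) and (\ref{iso}), $B_1$ is connected and
$z(B_1)=\varphi(|B_1|)$. The first kind gives case (b). In the second kind,
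$B_1$ has the shape in (c) after a dilation and possibly replacing $q$ by
$q^{-1}$. Here $o-c>m$, since $B_1$ does not wrap around its orbit. If
$o-c\le m(N-1)$, a path through the levels $c,c+m,c+2m,\dots,o$ contradicts
$(*)$. So $o>m(N-1)+c$, and Theorem \ref{mono} is proved.
\done

\end{document}
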